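\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\title{Loop conditions in joins of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\tuple}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We prove that the existence of a Siggers term is a prime Maltsev condition among idempotent varieties, but not among all varieties. In fact, there is a finitely presented variety with no Siggers term whose join with every Taylor variety has one.
\end{abstract}

\section{Introduction}

A locally finite idempotent variety satisfies a non-trivial Maltsev condition exactly when it has a \emph{Siggers term}~\cite{Siggers}, that is, a term $s$ with
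$$s(x,y,y,z,z,x)=s(y,x,z,y,x,z).$$
This identity is an example of a \emph{loop condition} $t(x_1,\dots,x_n)=t(y_1,\dots,y_n)$. A loop condition is \emph{non-trivial} if the variables $x_i$ and $y_i$ differ for every $i$. Ol\v s\'ak~\cite{Loop} proved that in an arbitrary variety each non-trivial loop condition yields a Siggers term. He later showed that a Siggers term yields, in turn, all loop conditions whose digraph is strongly connected and has algebraic length one~\cite{Strong}. So there is a single class of varieties in which loops can be produced, and it has several equivalent descriptions.

Much less is known about which varieties belong to this class. It contains the varieties with a near unanimity term or a Maltsev term~\cite{Weakest,Strong}. It does not contain all Taylor varieties, since by Kazda~\cite{Kazda} the weak near unanimity identities of arity at least three imply no non-trivial loop condition. Could a Siggers term arise from two sets of identities, neither of which gives any loop on its own? Questions of this kind go back to Garc\'ia and Taylor~\cite{GT}.

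\begin{definition}
The \emph{join} $\var V\vee\var W$ is the variety whose algebras carry both the operations of an algebra from $\var V$ and those of an algebra from $\var W$, the two signatures being disjoint. A condition is \emph{prime} in a class of varieties if, for $\var V,\var W$ in the class, it holds in $\var V\vee\var W$ only when it holds in $\var V$ or in $\var W$.
\end{definition}

The undirected loop conditions fall into two non-trivial equivalence classes~\cite{Loop}, represented by a commutative term and by a Siggers term. The former is prime~\cite{GT}. Congruence permutability was first shown to be prime among idempotent varieties~\cite{KT} and later among all varieties~\cite{GMZ}. The same happened with Taylor terms~\cite{TaylorPrime} and Hobby--McKenzie terms~\cite{HMPrime}.

We settle the question for Siggers terms, where the passage from idempotent to general varieties turns out to fail. Suppose that neither $\var V$ nor $\var W$ has a Siggers term. Then $\var V\vee\var W$ has none if both varieties are idempotent (Theorem~\ref{idem}), or if at least one of them is locally finite (Theorem~\ref{locfin}). Our main result, Theorem~\ref{main}, shows that one idempotent factor is not enough. It gives a variety $\var W$, defined by six identities and having no Siggers term, such that for every idempotent variety $\var V$,
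$$\var V\text{ satisfies a non-trivial Maltsev condition}\iff \var V\vee\var W\text{ has a Siggers term}.$$
Thus Siggers' theorem survives without local finiteness once a fixed variety, which produces no loops itself, is adjoined.

In the last section we determine which varieties defined by linear identities have a Siggers term (Theorem~\ref{linear}). This extends Kazda's theorem to an exact criterion.

\section{Preliminaries}

We treat constants as unary operations. A term $f$ is \emph{idempotent} in a variety if $f(x,\dots,x)=x$ holds there, and a variety is idempotent if all its terms are. A \emph{Taylor term} is an idempotent $n$-ary term $q$ such that for each $i\le n$ the variety satisfies an identity $q(\tuple u)=q(\tuple v)$ with $\tuple u,\tuple v\in\{x,y\}^n$, $u_i=x$ and $v_i=y$. By Taylor's theorem~\cite{Taylor}, an idempotent variety either has a Taylor term, or its identities can be satisfied by projections.

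A \emph{graph} is a symmetric binary relation $\sim$, and a \emph{loop} is an edge $a\sim a$. A graph on an algebra is \emph{compatible} with it if $f(\tuple a)\sim f(\tuple b)$ for every operation $f$ whenever $a_i\sim b_i$ for all $i$. We often use the following consequence without mention: if $f$ is idempotent and $a\sim b_i$ for all $i$, then $a\sim f(\tuple b)$. In particular, neighborhoods in idempotent algebras are subuniverses.

Let $\alg F_{\var V}(Z)$ denote the free algebra in $\var V$ over $Z$. The \emph{free graph} of $\var V$ is the least graph compatible with $\alg F_{\var V}(Z)$, for a countably infinite $Z$, in which distinct generators are adjacent. Its edges are the pairs $(t(\tuple u),t(\tuple v))$, where $t$ is a term and $u_i\ne v_i$ are generators. A loop in the free graph is therefore the same thing as a non-trivial loop condition. Together with the results of~\cite{Loop}, this gives the following.

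\begin{proposition}\label{basic}
For a variety $\var V$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\var V$ has a Siggers term.
\item[(ii)] $\var V$ satisfies a non-trivial loop condition.
\item[(iii)] The free graph of $\var V$ has a loop.
\item[(iv)] Every graph that contains a triangle and is compatible with an algebra in $\var V$ has a loop.
\end{enumerate}
\end{proposition}

Note that a variety without a Siggers term has a non-trivial member, and so it has members of all sufficiently large cardinalities.

\section{Idempotent case}

Let $\var V_1,\var V_2$ be idempotent varieties without a Siggers term. We will construct an algebra in $\var V_1\vee\var V_2$ with a compatible loopless graph containing a triangle. Each vertex will be labeled by a set of pairs, consisting of an element of a free $\var V_1$-algebra and an element of a free $\var V_2$-algebra.

Let $Z$ be countably infinite, let $*\notin Z$, and put $\alg A_i=\alg F_{\var V_i}(Z\cup\{*\})$. We equip $\alg A_i$ with the least compatible graph in which distinct generators are adjacent and $*\sim *$. By idempotency, $*$ is adjacent to every element.

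\begin{claim}\label{star}
No element of the subalgebra $\alg F_{\var V_i}(Z)$ has a loop.
\end{claim}

Indeed, such a loop would give $t(\tuple u)=a=t(\tuple v)$, where for each $j$ the generators $u_j,v_j$ are distinct or both equal to $*$. Since $a$ can be written without $*$, replacing $*$ in $\tuple v$ by a new variable does not change $t(\tuple v)$. The result is a non-trivial loop condition in $\var V_i$, a contradiction.

For elements of $A_1\times A_2$, write
$$(a,c)\perp(a',c')\iff a\sim a'\ \text{ or }\ c\sim c'.$$
For subsets, $S\perp S'$ means that this holds for all members of $S$ and $S'$. The set $J=(\{*\}\times A_2)\cup(A_1\times\{*\})$ satisfies $J\perp A_1\times A_2$. Call $S\subseteq A_1\times A_2$ \emph{closed} if all the sets $\{a:(a,c)\in S\}$ and $\{c:(a,c)\in S\}$ are subuniverses, possibly empty. Let $\overline S$ be the least closed superset of $S$.

\begin{claim}\label{closure}
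If $S\perp S'$, then $\overline S\perp\overline{S'}$.
\end{claim}

For a fixed $c$, the elements $a$ with $\{(a,c)\}\perp S'$ form an intersection of neighborhoods, hence a subuniverse. The same is true with the coordinates exchanged. So the set of all pairs related to $S'$ is closed, and $\overline S\perp S'$. Repeating the argument on the other side proves the claim.

\begin{proposition}\label{two}
The variety $\var V_1\vee\var V_2$ has no Siggers term.
\end{proposition}

\begin{proof}
We use the usual layered model of a join. Let $X$ be a three-element set and $N_1^0=N_2^0=\emptyset$. Let $N_1^{k+1}$ consist of the non-generators of $\alg F_{\var V_1}(X\cup N_2^k)$, and let $N_2^{k+1}$ consist of the non-generators of $\alg F_{\var V_2}(X\cup N_1^k)$. We regard $N_i^k$ as a subset of $N_i^{k+1}$ via the natural embedding of free algebras, and take all new elements to be fresh. Put $N_i=\bigcup_kN_i^k$. The disjoint union $B=X\cup N_1\cup N_2$ carries an algebra $\alg B\in\var V_1\vee\var V_2$, whose $\var V_i$-reduct is free over $B\setminus N_i$.

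For every $b\in N_i$ we fix an expression $b=q(e_1,\dots,e_n)$, where $q$ is a $\var V_i$-term and $e_1,\dots,e_n$ are distinct elements of $B\setminus N_i$ created at earlier stages. We also fix a matrix $\chi\colon Z\times Z\to X$ which contains every finite matrix over $X$ as a submatrix.

Closed sets $\rho(b)\subseteq A_1\times A_2$ are now defined by recursion on the stage of $b$:
\begin{align*}
\rho(b)&=\overline{J\cup\chi^{-1}(b)} &&\text{if } b\in X,\\
\rho(b)&=\overline{\{(q(a_1,\dots,a_n),c):(a_l,c)\in\rho(e_l)\text{ for all }l\}}&&\text{if } b=q(\tuple e)\in N_1,\\
\rho(b)&=\overline{\{(a,q(c_1,\dots,c_n)):(a,c_l)\in\rho(e_l)\text{ for all }l\}}&&\text{if } b=q(\tuple e)\in N_2.
\end{align*}
By idempotency and induction, $J\subseteq\rho(b)$ for every $b$. Define a graph on $B$ by
$$b\sim b'\iff\rho(b)\perp\rho(b').$$
Two distinct members of $Z\times Z$ are related by $\perp$, so $X$ is a triangle by Claim~\ref{closure}.

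\begin{claim}
The graph is compatible with $\alg B$.
\end{claim}

By symmetry, we only consider the operations of $\var V_1$. Call $(h,c)$ \emph{admissible} if $h\colon B\to A_1$ is a $\var V_1$-homomorphism, $c\in A_2$, and $(h(e),c)\in\rho(e)$ for every $e\in B\setminus N_1$. Put
$$\rho_1(b)=\{(h(b),c):(h,c)\text{ is admissible}\}.$$
Any choice of values $h(e)$ with $(h(e),c)\in\rho(e)$ on a part of $B\setminus N_1$ extends to an admissible pair, because the remaining free generators can be sent to $*$. It follows that $\rho_1(b)=\rho(b)$ for $b\notin N_1$, while for $b\in N_1$ the set $\rho_1(b)$ is the one whose closure defines $\rho(b)$. In both cases $\rho(b)=\overline{\rho_1(b)}$.

Let $f$ be an operation of $\var V_1$ and let $b_j\sim b_j'$ for all $j$. Take admissible pairs $(h,c)$ and $(h',c')$. If $c\not\sim c'$, then $h(b_j)\sim h'(b'_j)$ for all $j$, and hence $h(f(\tuple b))\sim h'(f(\tuple b'))$. Thus $\rho_1(f(\tuple b))\perp\rho_1(f(\tuple b'))$, and Claim~\ref{closure} gives $f(\tuple b)\sim f(\tuple b')$.

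It remains to exclude loops. The idea is to sort the layers of $b$ into a pure $\var V_1$-term and a pure $\var V_2$-term.

\begin{claim}\label{sort}
For every $b\in B$ there are finite non-empty sets $I,K$, an $I$-ary $\var V_1$-term $p$, a $K$-ary $\var V_2$-term $r$, and a matrix $\mu\colon I\times K\to X$ with the following property. If $\alpha\in A_1^I$ and $\gamma\in A_2^K$ satisfy $(\alpha_i,\gamma_k)\in\rho(\mu(i,k))$ for all $i,k$, then $(p(\alpha),r(\gamma))\in\rho(b)$.
\end{claim}

For $b\in X$ take the $1\times1$ matrix $(b)$ and the identity terms. By symmetry, it suffices to treat $b=q(e_1,\dots,e_n)\in N_1$, assuming that we have data $I_l,K_l,p_l,r_l,\mu_l$ for each $e_l$. Let $I$ be the disjoint union of the $I_l$, let $K=K_1\times\dots\times K_n$, and put
$$\mu(i,(k_1,\dots,k_n))=\mu_l(i,k_l)\quad\text{for }i\in I_l.$$
Let $p=q(p_1,\dots,p_n)$, with $p_l$ applied to the variables from $I_l$. Let $r$ be the star composition of $r_1,\dots,r_n$. This means that $r(\gamma)=c()$, where
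$$c(k_1,\dots,k_n)=\gamma_{(k_1,\dots,k_n)},\qquad c(k_1,\dots,k_{j-1})=r_j\bigl((c(k_1,\dots,k_j))_{k_j\in K_j}\bigr).$$

Take $\alpha,\gamma$ as in the claim, fix $l$, and put $a_l=p_l(\alpha|_{I_l})$. For $i\in I_l$ the entry of $\mu$ does not depend on $k_{l+1},\dots,k_n$. Since the sets $\rho(x)$ are closed, we get
$$(\alpha_i,c(k_1,\dots,k_l))\in\rho(\mu_l(i,k_l))\quad\text{for all }i\in I_l\text{ and all }k_1,\dots,k_l.$$
The induction hypothesis gives $(a_l,c(k_1,\dots,k_{l-1}))\in\rho(e_l)$ for all $k_1,\dots,k_{l-1}$. As $\rho(e_l)$ is closed, $(a_l,c())\in\rho(e_l)$. The second coordinate is now the same for all $l$, so $(q(a_1,\dots,a_n),c())\in\rho(b)$. This proves the claim.

Finally, let $b\in B$. Its matrix $\mu$ occurs in $\chi$, so Claim~\ref{sort} applies to some $\alpha\in Z^I$ and $\gamma\in Z^K$. Hence $\rho(b)$ contains a pair from $F_{\var V_1}(Z)\times F_{\var V_2}(Z)$. By Claim~\ref{star} this pair is not related to itself by $\perp$, so $b\not\sim b$. We conclude by Proposition~\ref{basic}.
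\end{proof}

An identity in an infinite join follows from the identities of finitely many factors. We thus obtain the first theorem.

\begin{theorem}\label{idem}
The join of a set of idempotent varieties has a Siggers term if and only if one of these varieties does.
\end{theorem}

As a consequence, one graph witnesses the absence of loops for all idempotent conditions at once.

\begin{corollary}
There is a countable graph $\relstr U$ such that an idempotent strong Maltsev condition implies a non-trivial loop condition if and only if it cannot be satisfied by operations compatible with $\relstr U$.
\end{corollary}

\begin{proof}
Up to renaming, there are countably many idempotent strong Maltsev conditions that do not imply a Siggers term. Let $\relstr U$ be the free graph of their join. Each of them is satisfied on $\relstr U$. By Theorem~\ref{idem}, $\relstr U$ is loopless. It also contains a triangle, so no condition satisfied on it implies a Siggers term.
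\end{proof}

\section{Locally finite case}

A \emph{height one condition} is a finite set of identities with exactly one operation symbol on each side. It is \emph{trivial} if projections satisfy it. The next proof uses disjoint unions of powers of a graph. This idea comes from Bodor, Gyenizse, Mar\'oti and Z\'adori~\cite{TaylorPrime}, who used powers of the reflexive directed triangle to characterize non-Taylor varieties.

\begin{proposition}\label{h1}
Suppose that $\var V$ has no Siggers term and that $\var W$ satisfies no non-trivial height one condition. Then $\var V\vee\var W$ has no Siggers term.
\end{proposition}

\begin{proof}
Terms of $\var W$ are considered modulo its identities. Let $U$ be the set of unary terms, and for a term $g$ let $\hat g=g(x,\dots,x)\in U$. A \emph{selector} for $u\in U$ is a map $\xi$ which assigns to each term $g(x_1,\dots,x_m)$ with $\hat g=u$ an index $\xi(g)\le m$, in such a way that
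$$\xi\bigl(g(x_{\pi(1)},\dots,x_{\pi(m)})\bigr)=\pi(\xi(g))$$
for all maps $\pi\colon\{1,\dots,m\}\to\{1,\dots,m'\}$. Any finitely many of these requirements come from a height one condition satisfied in $\var W$, so they can be met. By compactness, the set $\Xi_u$ of selectors for $u$ is non-empty.

\begin{claim}\label{selector}
Let $f$ be an $n$-ary term, $\tuple u\in U^n$ and $\xi\in\Xi_{f(\tuple u)}$. There is a unique pair $(i,\eta)$ with $i\le n$ and $\eta\in\Xi_{u_i}$ such that $\xi(f(g_1,\dots,g_n))=\eta(g_i)$ for all terms $g_l$ of a common arity with $\hat g_l=u_l$.
\end{claim}

The choice $g_l=u_l(x_l)$ forces $i=\xi(f(u_1(x_1),\dots,u_n(x_n)))$. For $g$ with $\hat g=u_i$, consider the term
$$f(u_1(x_1),\dots,g(y_1,\dots,y_m),\dots,u_n(x_n)),$$
with $g$ in position $i$. Identifying the $y_j$ shows that $\xi$ selects one of them, and we let $\eta(g)$ be its index. Then $\eta$ is a selector for $u_i$. Given $g_1,\dots,g_n$, first write them in disjoint blocks of variables. Identifying the variables within each block other than the $i$-th shows that $\xi$ selects the variable $\eta(g_i)$ of block $i$. Merging the blocks gives the required equality. This equality also determines $\eta$, so the claim is proved.

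Let $\relstr D$ be the free graph of $\var V$. On the set $P=\{(u,\alpha):u\in U,\ \alpha\in D^{\Xi_u}\}$ define, for each term $f$,
$$f((u_1,\alpha_1),\dots,(u_n,\alpha_n))=(f(\tuple u),\alpha),\qquad \alpha(\xi)=\alpha_i(\eta),$$
where $(i,\eta)$ is given by Claim~\ref{selector}. By the uniqueness in the claim, this definition respects projections and composition of terms. So it makes $P$ an algebra in $\var W$. Join $(u,\alpha)$ to $(u',\alpha')$ if $u=u'$ and $\alpha(\xi)\sim\alpha'(\xi)$ for all $\xi$. The resulting graph $\relstr P$ is compatible with this algebra, and it is the disjoint union of the powers $\relstr D^{\Xi_u}$.

Take an infinite cardinal $\lambda$ exceeding the sizes of both signatures, of $U$, and of all $\Xi_u$. Since the $\Xi_u$ are non-empty, $\relstr P^\lambda$ is a disjoint union of at most $2^\lambda$ copies of $\relstr D^\lambda$. Multiply it by the equality relation on an algebra of size $2^\lambda$ in $\var W$. We see that the disjoint union of exactly $2^\lambda$ copies of $\relstr D^\lambda$ is compatible with an algebra in $\var W$. The same graph is compatible with an algebra in $\var V$, being the product of $\relstr D^\lambda$ and an equality relation. It is loopless and contains a triangle, so Proposition~\ref{basic} applies.
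\end{proof}

\begin{theorem}\label{locfin}
Let $\var W$ be locally finite and let $\var V$ be arbitrary. Then $\var V\vee\var W$ has a Siggers term if and only if $\var V$ or $\var W$ does.
\end{theorem}

\begin{proof}
A finite algebra that satisfies a non-trivial height one condition has a Siggers term~\cite{Siggers,Wonderland}. The Siggers identity has three variables, so it holds in $\var W$ once it holds in the finite algebra $\alg F_{\var W}(\{x,y,z\})$. Hence, if $\var W$ has no Siggers term, it satisfies no non-trivial height one condition, and we can use Proposition~\ref{h1}.
\end{proof}

\section{General case}

The proof of Claim~\ref{sort} relies on idempotency to stack several terms into one. We now construct a variety in which two terms cannot be combined in this way, although a Taylor term from outside can combine them.

\begin{definition}
The variety $\var W_0$ has unary operations $a,b$, a binary operation $t$, and ternary operations $g_1,g_2,g_3$. It is defined by the identities
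\begin{gather}
a(b(x))=b(x),\label{W1}\\
\begin{aligned}
a^2y&=g_1(x,x,y), & g_1(x,y,y)&=g_2(x,x,y),\\
g_2(x,y,y)&=g_3(x,x,y), & g_3(x,y,y)&=a^2x,
\end{aligned}\label{W2}\\
t(x,x)=t(a^2x,a^3x),\label{W3}
\end{gather}
where $a^k$ is the $k$-th iterate of $a$.
\end{definition}

The identities~\eqref{W2} are the Hagemann--Mitschke identities~\cite{HagMit} for congruence $4$-permutability, with $a^2$ applied at both ends. The purpose of~\eqref{W3} is to give a loop whenever some $u$ is adjacent to both $a^2u$ and $a^3u$.

\begin{proposition}\label{noloop}
The variety $\var W_0$ has no Siggers term.
\end{proposition}

\begin{proof}
Let $A$ be the set of pairs $(w,c)$, where $c\in\mathbb N$ and $w=w_0w_1\dots$ is a sequence over $\{0,1,2\}$ with finitely many non-zero entries, no two of them consecutive. For a finite word $p$ and $u=(w,c)$ we write $pu=(pw,c)$.

A position $s$ is a \emph{conflict} of sequences $w,w'$ in two cases. It is a \emph{good} conflict if $\{w_s,w'_s\}=\{1,2\}$. It is a \emph{bad} conflict if one of the sequences is non-zero at $s$ and the other is non-zero at $s+1$. These cases exclude each other. Put $(w,c)\sim(w',c')$ if the first conflict of $w,w'$ is good, or if there is no conflict and $c\neq c'$.

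A sequence has no conflict with itself, so the graph is loopless. The elements $(00\dots,c)$ form an infinite clique. Directly from the definition, for $\ell,\ell'\in\{0,1,2\}$,
\begin{equation}\label{prefix}
\begin{aligned}
0u\sim0u'\quad&\text{if }u\sim u',\\
\ell0u\sim\ell'0u'\quad&\text{if }u\sim u'\text{ or }\{\ell,\ell'\}=\{1,2\}.
\end{aligned}
\end{equation}

Fix an injection $\nu$ from $A\cup A^2$ to the clique above, and define $a(u)=0u$, $b(u)=\nu(u)$,
$$
g_1(x,y,z)=\begin{cases}00z&\text{if }x=y,\\10z&\text{if }x\neq y,\end{cases}
\qquad
g_3(x,y,z)=\begin{cases}00x&\text{if }y=z,\\20x&\text{if }y\neq z,\end{cases}
$$
$$
g_2(x,y,z)=\begin{cases}00x&\text{if }x=y=z,\\10z&\text{if }x=y\neq z,\\20x&\text{if }x\neq y.\end{cases}
$$
The identities \eqref{W1} and \eqref{W2} hold. The operation $b$ preserves the graph because adjacent elements are distinct. The operations $a,g_1,g_3$ preserve it by~\eqref{prefix}. So does $g_2$: two of its values either start with the letters $1$ and $2$, or they can both be written using the same argument position.

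\begin{claim}\label{shifts}
No $u\in A$ is adjacent to both $a^2u$ and $a^3u$.
\end{claim}

Suppose that $u=(w,c)$ is. The three elements share the second component $c$, so for $k=2,3$ the sequences $w$ and $0^kw$ have a conflict, and the first one is good. Write its position as $s_k+k$. Then $w$ is non-zero at $s_k$ and at $s_k+k$.

Now $w$ is non-zero at $s_2+2$, and $0^3w$ is non-zero at $s_2+3$. This is a bad conflict for $k=3$, so $s_3+3<s_2+2$. Similarly, $0^2w$ is non-zero at $s_3+2$, and $w$ is non-zero at $s_3+3$. This is a bad conflict for $k=2$, so $s_2+2<s_3+2$. The two inequalities contradict each other, which proves the claim.

Finally, put $t(u,v)=\nu(u,v)$ for $u\ne v$, and $t(u,u)=\nu(a^2u,a^3u)$. The identity~\eqref{W3} is clear when $a^2u\neq a^3u$. Otherwise $au=u$, and it holds trivially.

Let $u\sim u'$ and $v\sim v'$. The values $t(u,v)$ and $t(u',v')$ lie in a clique, so we only need them to be distinct. If they are equal, then either $(u,v)=(u',v')$, or the two pairs are $(z,z)$ and $(a^2z,a^3z)$ for some $z$. The first is impossible as the graph is loopless, and the second is excluded by Claim~\ref{shifts}. Hence $t$ preserves the graph, and Proposition~\ref{basic} finishes the proof.
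\end{proof}

\begin{proposition}\label{loop}
If $\var V$ has a Taylor term, then $\var V\vee\var W_0$ has a Siggers term.
\end{proposition}

\begin{proof}
We work in the free graph of $\var V\vee\var W_0$ and look for $u$ with $u\sim a^2u$ and $u\sim a^3u$. Put
$$e_1(x,y)=g_1(x,y,y)=g_2(x,x,y),\qquad e_2(x,y)=g_2(x,y,y)=g_3(x,x,y).$$
Since $e_r(v,v)=a^2v$ for $r=1,2$, we have the rule
\begin{equation}\label{rule}
v\sim v_1,\ v\sim v_2\quad\Longrightarrow\quad a^2v\sim e_r(v_1,v_2).
\end{equation}
We also use freely that $a$ preserves edges and that, for generators $x$, the elements $bx$ are pairwise adjacent and fixed by $a$.

For $k\in\{2,3\}$, a \emph{$k$-block} is an element
$$C=e_1(bx,R),\qquad R=a^{k-2}e_2(by,bz),$$
where $x,y,z$ are distinct generators, called its variables. If $x'$ is any other generator, then~\eqref{rule} gives
\begin{equation}\label{fresh}
bx'\sim R,\qquad bx'\sim a^dC\quad\text{for all }d\ge0.
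\end{equation}

\begin{claim}\label{blocks}
\begin{enumerate}
\item[(a)] Every $k$-block $C$ is adjacent to $a^kC$.
\item[(b)] If blocks $C,C'$ have disjoint variables and $|d-d'|\geq5$, then $a^dC\sim a^{d'}C'$.
\end{enumerate}
\end{claim}

For (a), take a generator $x'$ different from $x,y,z$. We have
$$bz=g_3(bz,bx',bx')\sim g_3(by,by,bz)=e_2(by,bz),$$
and applying $a^{k-2}$ gives $bz\sim R$. Next,
$$C=g_2(bx,bx,R)\sim g_2(by,bz,bz)=e_2(by,bz),$$
so $a^{k-2}C\sim R$. Using~\eqref{fresh}, we conclude that
$$a^kC=g_1(bx',bx',a^{k-2}C)\sim g_1(bx,R,R)=C.$$

For (b), write $C$ as above. By~\eqref{fresh}, the elements $bx,by,bz$ are adjacent to $a^mC'$ for all $m\ge0$. By~\eqref{rule}, $e_2(by,bz)\sim a^mC'$ for $m\geq2$. Hence $R\sim a^mC'$ for $m\geq3$, and $C\sim a^mC'$ for $m\geq5$. Assuming $d'\ge d+5$, it remains to apply $a^d$. The claim is proved.

Let $q$ be an $n$-ary Taylor term of $\var V$. For all $i,j\le n$ there is an idempotent binary term $s_{ij}$ with
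\begin{equation}\label{switch}
s_{ij}(x,y)=q(\tuple u)=q(\tuple v),\qquad \tuple u,\tuple v\in\{x,y\}^n,\quad u_i=x,\quad v_j=y.
\end{equation}
For $i=j$ this is a Taylor identity, and for $i\neq j$ we can take $\tuple u=\tuple v$.

For $i,j\le n$ and $k\in\{2,3\}$, choose a $k$-block $C^k_{ij}$ and a positive multiple $d^k_{ij}$ of ten. We make the variables of different blocks disjoint and all the numbers distinct. Define
\begin{align*}
T^k_{ij}&=a^{d^k_{ij}}C^k_{ij}, & S_{ij}&=s_{ij}(a^3T^3_{ij},\,a^3T^2_{ij}),\\
Q_i&=q(a^2S_{i1},\dots,a^2S_{in}), & u&=q(aQ_1,\dots,aQ_n).
\end{align*}
If $T,T'$ are two of the elements $T^k_{ij}$ with different indices, then $a^3T$ is adjacent to $T'$ and to $aT'$ by Claim~\ref{blocks}(b). By Claim~\ref{blocks}(a), $a^3T^3_{ij}\sim T^3_{ij}$ and $a^3T^2_{ij}\sim aT^2_{ij}$. As the terms $s_{lm}$ are idempotent, it follows that
\begin{align}
S_{lm}&\sim T^k_{ij} &&\text{unless }(l,m,k)=(i,j,2),\label{S3}\\
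S_{lm}&\sim aT^k_{ij}&&\text{unless }(l,m,k)=(i,j,3).\label{S2}
\end{align}
The two expressions in~\eqref{switch} let us avoid both exceptions.

\begin{claim}\label{steer}
For all $i,j$ we have $u\sim S_{ij}$ and $u\sim aS_{ij}$.
\end{claim}

By the first expression, $S_{ij}=q(a^3T_1,\dots,a^3T_n)$, where each $T_l$ is $T^2_{ij}$ or $T^3_{ij}$, and $T_i=T^3_{ij}$. By~\eqref{S3}, $S_{lm}\sim T_l$ for all $l,m$. Hence $Q_l\sim a^2T_l$, and so $aQ_l\sim a^3T_l$ for all $l$. Applying $q$ gives $u\sim S_{ij}$.

By the second expression, $S_{ij}=q(a^3T'_1,\dots,a^3T'_n)$, where each $T'_m$ is $T^2_{ij}$ or $T^3_{ij}$, and $T'_j=T^2_{ij}$. By~\eqref{S2}, $S_{lm}\sim aT'_m$, and so $a^2S_{lm}\sim a^3T'_m$ for all $l,m$. Applying $q$ gives $Q_l\sim S_{ij}$. Hence $aQ_l\sim aS_{ij}$ for all $l$, and $u\sim aS_{ij}$. This proves the claim.

By Claim~\ref{steer}, both $a^2u$ and $au$ are adjacent to all the elements $a^2S_{ij}$, and therefore to all $Q_i$. So $a^3u$ and $a^2u$ are adjacent to all $aQ_i$, and therefore to $u$. Now
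$$t(u,u)\sim t(a^2u,a^3u)=t(u,u)$$
is a loop in the free graph.
\end{proof}

\begin{theorem}\label{main}
The variety $\var W_0$ has no Siggers term, while its join with any variety with a Taylor term has one. In particular:
\begin{enumerate}
\item[(1)] An idempotent variety $\var V$ has a Taylor term if and only if $\var V\vee\var W_0$ has a Siggers term.
\item[(2)] The existence of a Siggers term is not prime. There are two finitely presented varieties, one of them idempotent, which satisfy no non-trivial loop condition and whose join has a Siggers term.
\end{enumerate}
\end{theorem}

\begin{proof}
The first sentence is Propositions~\ref{noloop} and~\ref{loop}. If an idempotent $\var V$ has no Taylor term, then the algebra from Proposition~\ref{noloop} can be expanded by projections to an algebra in $\var V\vee\var W_0$. This gives (1).

For (2), take $\var W_0$ and the variety of one idempotent operation satisfying $w(y,x,x)=w(x,y,x)=w(x,x,y)$. Here $w$ is a Taylor term, and this variety has no Siggers term by~\cite{Kazda}, or by Theorem~\ref{linear} below.
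\end{proof}

\section{Linear case}

An identity is \emph{linear} if each side contains at most one operation symbol. A \emph{Hobby--McKenzie term} is an idempotent $n$-ary term $h$ such that for every non-empty $U\subseteq\{1,\dots,n\}$ the variety satisfies an identity $h(\tuple u)=h(\tuple v)$ over $\{x,y\}$, in which $u_j=x$ for all $j\in U$ and $v_i=y$ for some $i\in U$.

A variety has no such term if and only if its clone of idempotent terms has a homomorphism to the clone of semilattices~\cite[Lemma~9.5]{HM}. Having such a term is equivalent to satisfying a non-trivial congruence identity~\cite{KK}.

\begin{theorem}\label{linear}
A variety $\var V$ defined by linear identities has a Siggers term if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] Some basic operation of $\var V$ satisfies a non-trivial loop identity.
\item[(b)] $\var V$ has a Hobby--McKenzie term.
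\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) is sufficient by Proposition~\ref{basic}. For (b) we compare a term with its own subterms, as in Ol\v s\'ak's local loop lemma~\cite{Local}.

Let $h$ be a Hobby--McKenzie term. In the free graph, consider only elements written as compositions of $h$. By idempotency, two such terms with disjoint variables are adjacent. Call a position $i$ \emph{good} if there is a term $w$, its \emph{witness}, such that
$$w\sim h(c_1,\dots,c_{i-1},w,c_{i+1},\dots,c_n)$$
whenever the terms $c_j$ share no variable with $w$. Let $U$ be the set of positions that are not good. Choose terms $w_1,\dots,w_n$ with pairwise disjoint variables, so that $w_j$ is a witness for each good $j$. Then $w=h(w_1,\dots,w_n)$ is adjacent to $w_j$ for every good $j$.

Suppose that $U\neq\emptyset$, and take the identity $h(\tuple u)=h(\tuple v)$ for $U$, with $v_i=y$ and $i\in U$. Let $w'$ be its value when $x$ is a new generator and $y=w$. On the left-hand side, $w$ appears only in good positions. Comparing it with $h(w_1,\dots,w_n)$ gives $w'\sim w$. On the right-hand side, $w$ appears in position $i$. Comparing it with $h(c_1,\dots,w',\dots,c_n)$ then shows that $w'$ is a witness for $i$, a contradiction. So all positions are good, and $w=h(w,\dots,w)\sim h(w_1,\dots,w_n)=w$ is a loop.

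For the converse, assume that (a) and (b) fail. We adapt Kazda's argument~\cite{Kazda}, counting only those subterms that a semilattice can see. Let $A$ be an infinite set, at least as large as the signature, with a three-element subset $X$. Let $M$ be the set of elements $f(\tuple a)$ of $\alg F_{\var V}(A)$ that are not generators, where $f$ is a basic operation and $\tuple a$ is a tuple over $A$. Choose an injection $\iota\colon M\to A\setminus X$ and extend it by the identity on $A$. Since the defining identities are linear, the operations $f^{\alg A}(\tuple a)=\iota(f(\tuple a))$ form an algebra $\alg A\in\var V$.

The homomorphism to semilattices assigns to each element $m\in F_{\var V}(A)$ given by an idempotent term a non-empty set $\sigma(m)\subseteq A$. We have $\sigma(a)=\{a\}$ for generators, and each idempotent basic operation $f$ has a non-empty set of positions $I_f$ with $\sigma(f(\tuple a))=\{a_i:i\in I_f\}$. Write $b\lhd a$ if $a=\iota(m)$ for an idempotent $m\in M$ with $b\in\sigma(m)$. Let $\preceq$ be the reflexive transitive closure of $\lhd$. Then $b_i\preceq f^{\alg A}(\tuple b)$ whenever $f$ is idempotent and $i\in I_f$.

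Join two elements of $A$ if they are incomparable in $\preceq$. This graph is loopless, and $X$ is a triangle. To prove compatibility, let $a_i\sim b_i$ for all $i$, and suppose that $b=f^{\alg A}(\tuple b)\preceq a=f^{\alg A}(\tuple a)$. There are three cases.
\begin{enumerate}
\item[(i)] $f(\tuple a)$ is a generator. Then $f$ is idempotent and $a_i=a$ for $i\in I_f$, so $b_i\preceq b\preceq a_i$.
\item[(ii)] $f(\tuple a)\in M$ and $b\neq a$. Then $b\preceq a'\lhd a$ for some $a'$. So $f$ is idempotent and $a'=a_i$ for some $i\in I_f$, and again $b_i\preceq a_i$.
\item[(iii)] $f(\tuple a)\in M$ and $b=a$. If $f(\tuple b)$ is a generator, we are in case (i) with the roles exchanged. Otherwise $f(\tuple a)=f(\tuple b)$ in the free algebra. As (a) fails, $a_i=b_i$ for some $i$.
\end{enumerate}
Each case contradicts $a_i\sim b_i$. So $\var V$ has no Siggers term by Proposition~\ref{basic}.
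\end{proof}

For example, semilattices satisfy the weak near unanimity identities, so these do not imply (b). If the arity is at least three, the two sides of any identity between values of the basic operation agree in some position, so (a) fails as well. This is Kazda's theorem.

The variety $\var W_0$ has no Taylor term, since otherwise $\var W_0\vee\var W_0$, and hence $\var W_0$, would have a Siggers term. Its partner in Theorem~\ref{main} does have one. We do not know whether a Siggers term can appear in the join of two varieties that have neither a Siggers term nor a Taylor term. We also leave open whether the weakest loop conditions of width at least three, found by Gillibert, Jonu\v sas and Pinsker~\cite{GJP}, are prime.

\end{document}
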